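\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{{\normalfont\textsc{Alg}}}
\newcommand{\opt}{{\normalfont\textsc{Opt}}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\pred}{\hat{\sigma}}
\newcommand{\errS}{\eta^S}
\newcommand{\errR}{\eta^R}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\abc}[3]{$\textup{#1}|#2|#3$}

\title{Permutation Predictions for Non-Clairvoyant Scheduling\\ without Dual Fitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A non-clairvoyant scheduler learns the length of a job only by finishing it. Lindermayr and Megow (SPAA'22) showed that an untrusted prediction of the job order gives error-dependent and robust guarantees for the total weighted completion time on a single machine, on identical machines and on unrelated machines. On unrelated machines their proof rests on two dual-fitting analyses, one for a greedy assignment rule and one, taken from the literature, for Proportional Fairness. We give a short, self-contained proof of all three guarantees, for the same algorithms and with the same or better constants. The first dual fitting is replaced by a count of pairs of jobs, and the second by one application of the Cauchy--Schwarz inequality.
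\end{abstract}

\section{Introduction}

In non-clairvoyant scheduling, jobs of unknown length must be processed preemptively so that the total weighted completion time is small. The cost $\alg$ of an algorithm is compared with the offline optimum $\opt$, and an upper bound on $\alg/\opt$ is called a \emph{competitive ratio}. On one machine without release dates, Weighted Round Robin (WRR) has the optimal ratio~$2$~\cite{MPT94,KC03}. Its extensions are Weighted Dynamic Equipartition (WDEQ) on identical machines~\cite{BBEM12} and Proportional Fairness (PF) on unrelated machines~\cite{IKM18}.

A \emph{learning-augmented} algorithm also receives a prediction, which may be wrong. Purohit, Svitkina and Kumar~\cite{PSK18} proposed to divide the machine between an algorithm that trusts the prediction and one that ignores it. Lindermayr and Megow~\cite{LM22} developed this idea into \emph{Preferential Time Sharing}, with a priority order of the jobs as the prediction. Their main theorem states that, for every $\lambda\in(0,1)$, this algorithm has a competitive ratio of at most
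\begin{equation}\label{eq:main}
  \min\left\{\frac{1}{1-\lambda}\left(c+\frac{\eta}{\opt}\right),\ \frac{\rho}{\lambda}\right\},
\end{equation}
where $\errS$ and $\errR$ are the prediction errors defined in Section~\ref{sec:error} and
\begin{enumerate}[(i)]
  \item $c=1$, $\eta=\errS$, $\rho=2$ on a single machine, \abc{1}{pmtn}{\sum w_jC_j};
  \item $c=2$, $\eta=\errS/m$, $\rho=3$ on $m$ identical machines, \abc{P}{r_j,pmtn}{\sum w_jC_j};
  \item $c=5.8284$, $\eta=\errR$, $\rho=128$ on unrelated machines, \abc{R}{r_j,pmtn}{\sum w_jC_j}.
\end{enumerate}

\paragraph{Our contribution}
We prove (i)--(iii) from first principles, without using any cited result. In (iii) we obtain $c=2$ and $\rho=4$. (If the optimum migrates jobs, the definition of a perfect prediction in~\cite{LM22} needs interpretation. One reading gives $c=4$; see Remark~\ref{rem:reading}.) Three steps become simpler.

\emph{Following the prediction.} The constant $3+2\sqrt2\approx5.8284$ comes from a greedy algorithm, MinIncrease P-WSPT. Its analysis in~\cite{LM22} discretizes time, sets up a linear program and its dual, constructs a dual solution and checks feasibility in three cases. We use instead one inequality about pairs of jobs (Lemma~\ref{lem:pairs}). It gives $c=2$ directly. It also reproves the ratio $3+2\sqrt2$ of the greedy algorithm in a few lines, even against an optimum that migrates.

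\emph{Robustness.} The constant $128$ is imported from the dual-fitting analysis of PF in~\cite{IKM18}. We test the optimality of PF at time $t$ against the average rates of the optimum during $[0,t]$, integrate, and apply Cauchy--Schwarz (Lemma~\ref{lem:pf}). No Lagrange multipliers or dual variables appear, and the only facts used about the feasible rates are convexity and downward closure.

\emph{Time sharing.} In~\cite{LM22} both combined algorithms must be monotone in the job lengths. For PF this is argued by analogy with WRR, but on unrelated machines the departure of a job can lower the PF rate of another~\cite{JLM25}. Our bounds use only that a job receives \emph{at most} its processing requirement, so we need no monotonicity of PF.

\paragraph{Further related work}
J\"ager, Lindermayr and Megow~\cite{JLM25} lowered the ratio of PF to $4.62$ on unrelated machines, using dual fitting, superadditivity and a bound on the power of preemption. J\"ager, Lindermayr and Zondervan~\cite{JLZ26} recently obtained the ratio~$3$ there, by showing that the rate polytope is support submodular and that this makes the optimum concave in the job lengths. They also obtain the ratio~$4$ for all packing polytopes, by dual fitting. The constant in Lemma~\ref{lem:pf} is therefore theirs. What we offer is a direct proof, which may well be a primal counterpart of their dual solution. Lassota et al.~\cite{LLMS23} showed earlier that time sharing can do without monotonicity if the two algorithms are simulated separately. We keep the algorithm of~\cite{LM22} unchanged.

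The pair costs in Lemma~\ref{lem:pairs} are those of the inner product of Cole et al.~\cite{CCGMO11}, and the lemma can also be derived from that inner product. The threshold in our proof plays the role of the time scaling in the dual solutions of~\cite{AGK12,GMUX20,LM22}. Without release dates, Kashaev~\cite{Kas25} analyzes the greedy algorithm through a semidefinite dual. The random allocation in Lemma~\ref{lem:perfect} is the rounding idea of Schulz and Skutella~\cite{SS02}. For (i) and (ii) we use classical lower bounds~\cite{Smi56,EEI64} and pairwise delays~\cite{MPT94,MS04}; in particular, Lemma~\ref{lem:list} is argued essentially as in~\cite{LM22}.

\paragraph{Paper organization}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:pts} describes time sharing and then proves (i) and (ii) in Section~\ref{sec:identical} and (iii) in Section~\ref{sec:unrelated}.

\section{Problem and prediction model}\label{sec:model}

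\subsection{Problem definition}

There are $m$ machines and $n$ jobs. Job $j$ has a weight $w_j>0$, a processing requirement $p_j>0$ and a release date $r_j\ge0$, and jobs are numbered so that $r_1\le\dots\le r_n$. On machine $i$, job $j$ takes time $p_{ij}=\ell_{ij}p_j$, where $\ell_{ij}>0$. On identical machines all $\ell_{ij}$ equal~$1$. At time $r_j$ an algorithm learns $w_j$ and the $\ell_{ij}$, but not $p_j$.

A schedule $S$ gives each released, unfinished job $j$ a share $x_{ij}(t)\ge0$ of machine $i$ at time $t$. The shares of any one machine, and those of any one job, sum to at most~$1$. Job $j$ progresses at rate $y_j(t)=\sum_i x_{ij}(t)/\ell_{ij}$ and completes at the time $C_j$ at which it has received $p_j$ units. We write $\cost(S)=\sum_jw_jC_j$. The set $\cP\subseteq\mathbb{R}^n_{\ge0}$ of attainable rate vectors is compact, convex and downward closed.

Let $f_{ij}$ be the fraction of job $j$ that $S$ processes on machine $i$. Then $\sum_if_{ij}=1$, and $j$ occupies machine $i$ for time $f_{ij}p_{ij}$. The capacities of jobs and of machines give
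\begin{align}
  r_j+\sum_i f_{ij}p_{ij}&\le C_j &&\text{for every job $j$,}\label{eq:job}\\
  \sum_{k:\,C_k\le\tau} f_{ik}p_{ik}&\le\tau &&\text{for every machine $i$ and every $\tau\ge0$.}\label{eq:machine}
\end{align}
We fix an optimal schedule $S^*$, with completion times $C^*_j$, fractions $f^*_{ij}$ and cost $\opt$. Only its feasibility is used, so the optimum may be taken with or without migration.

\subsection{Permutation prediction model}

The \emph{WSPT order} on machine $i$ lists jobs by non-increasing $w_j/p_{ij}$. On a single machine and on identical machines, a prediction $\pred$ is a priority order of all jobs, and the \emph{perfect prediction} $\sigma$ is a WSPT order.

On unrelated machines, a prediction $\pi$ allocates each job to one machine and orders the jobs of each machine. To \emph{follow} $\pi$ means that every machine always processes its available job of highest priority. We write $\cost(\pi)$ for the cost of this schedule, and call $\pi$ \emph{sorted} if every machine is in WSPT order. In~\cite{LM22} the perfect prediction is defined as a sorted prediction with the allocation of an optimal schedule, while the proof there treats it as a cheapest one. We admit both. Thus $\sigma$ is a sorted prediction that
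\begin{enumerate}[(a)]
  \item has the allocation of $S^*$, in case $S^*$ does not migrate, or
  \item has minimum cost among all sorted predictions.
\end{enumerate}
In all settings, an algorithm sees the prediction only for jobs that have been released.

\subsection{Prediction error}\label{sec:error}

For a single order $\pred$, the error is
\[
  \errS=\sum\,(w_kp_j-w_jp_k),
\]
where the sum runs over all pairs in which $k$ precedes $j$ in $\sigma$ but $j$ precedes $k$ in $\pred$.

On unrelated machines, add the jobs $1,\dots,n$ one by one to the schedule that follows a prediction $\pi$. Suppose that $j$ is added to machine $i$. Among the jobs $k<j$ on $i$ that are unfinished at time $r_j$, let $H$ contain those with priority over $j$ and $L$ the others. Let $p_{ik}(r_j)\le p_{ik}$ be the time that $k$ still needs. From $r_j$ on, these jobs and $j$ run in priority order without interruption, so the cost increases by
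\begin{equation}\label{eq:increase}
  Q_{ij}=w_j\Bigl(r_j+p_{ij}+\sum_{k\in H}p_{ik}(r_j)\Bigr)+p_{ij}\sum_{k\in L}w_k .
\end{equation}
Let $W_j(\pi)$ be this increase for the machine to which $\pi$ allocates $j$. The increases add up to $\cost(\pi)$, so the error of~\cite{LM22} is
\begin{equation}\label{eq:errR}
  \errR=\sum_j\bigl(W_j(\pred)-W_j(\sigma)\bigr)=\cost(\pred)-\cost(\sigma).
\end{equation}

\section{Preferential Time Sharing}\label{sec:pts}

The algorithms to be combined are \emph{rules}: they choose shares from the set of jobs present, without looking at processing requirements, and they process some job whenever one is present. Preferential Time Sharing gives the fraction $\alpha=1-\lambda$ of every machine to a \emph{prediction-clairvoyant} rule $\A^C$, which follows $\pred$, and the fraction $\alpha=\lambda$ to a non-clairvoyant rule $\A^N$. At time $t$, the rule with fraction $\alpha$ is applied to the unfinished jobs with $r_j\le\alpha t$, and its shares are multiplied by $\alpha$. The sum of the two sets of shares is feasible.

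From the viewpoint of one rule, the other merely makes jobs disappear early.

\begin{definition}
In a \emph{run} of a rule, each job $j$ is present during an interval $[r_j,C_j)$ with $C_j\ge r_j$, and the rule is applied at all times to the jobs present. A job may leave at any moment, but it must leave once it has received $p_j$ units. The cost of the run is $\sum_jw_jC_j$.
\end{definition}

\begin{lemma}\label{lem:sharing}
If every run of $\A^C$ costs at most $a$ and every run of $\A^N$ costs at most $b$, then Preferential Time Sharing costs at most $\min\{a/(1-\lambda),\,b/\lambda\}$.
\end{lemma}

\begin{proof}
Watch the rule with fraction $\alpha$ on the clock $\alpha t$. On this clock it works at full speed, and a job $j$ that completes at real time $C_j$ is present from $r_j$ until $\max\{r_j,\alpha C_j\}$. This is a run, and its cost is at least $\alpha\cdot\alg$.
\end{proof}

To prove~\eqref{eq:main}, it remains to bound the runs of $\A^C$ by $c\cdot\opt+\eta$ and those of $\A^N$ by $\rho\cdot\opt$.

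\subsection{Single machine and identical parallel machines}\label{sec:identical}

Put
\[
  d(j,k)=\min\{w_jp_k,\,w_kp_j\},\qquad D=\sum_{k<j}d(j,k),\qquad B=\sum_jw_j(r_j+p_j).
\]
Summing~\eqref{eq:machine} over the machines shows that the jobs that $S^*$ completes by time $C^*_j$ have total length at most $mC^*_j$. Multiply by $w_j$ and sum over $j$. Each pair $\{j,k\}$ contributes at least one of $w_jp_k$ and $w_kp_j$, which gives the first of the bounds
\begin{equation}\label{eq:lower}
  \sum_jw_jp_j+D\le m\cdot\opt,\qquad B\le\opt .
\end{equation}
The second is~\eqref{eq:job}.

\paragraph{Prediction-clairvoyant algorithm}
The rule P-WSPT processes the $m$ present jobs that come first in $\pred$, or all of them if there are fewer.

\begin{lemma}\label{lem:list}
Every run of P-WSPT costs at most $B+(D+\errS)/m$.
\end{lemma}

\begin{proof}
Write $k\prec j$ if $k$ precedes $j$ in $\pred$. While $j$ is present and waits, all machines process jobs $k\prec j$. Hence $C_j\le r_j+p_j+\frac1m\sum_{k\prec j}p_k$. If $k\prec j$ and $\sigma$ agrees on this pair, then $w_jp_k=d(j,k)$. Otherwise $w_jp_k$ exceeds $d(j,k)=w_kp_j$ by exactly the term of this pair in $\errS$. So the sum of $w_jp_k$ over all pairs $k\prec j$ is $D+\errS$.
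\end{proof}

\paragraph{Non-clairvoyant algorithm}
If at most $m$ jobs are present, WDEQ gives each of them rate~$1$. Otherwise it uses the rates $y_j=\min\{1,\theta w_j\}$, with $\theta$ chosen so that they sum to $m$. For $m=1$ this is WRR.

\begin{lemma}\label{lem:wdeq}
Every run of WDEQ costs at most $B+2D/m$.
\end{lemma}

\begin{proof}
Let $T_j$ be the set of times at which $j$ is present with $y_j<1$. During $T_j$ the rates sum to $m$, so $1-y_j\le\frac1m\sum_{k\ne j}y_k$. Therefore
\[
  C_j-r_j\le p_j+\int_{T_j}(1-y_j)\dt\le p_j+\frac1m\sum_{k\ne j}\int_{T_j}y_k\dt .
\]
During $T_j$ we also have $w_jy_k\le\theta w_jw_k=w_ky_j$. As $j$ and $k$ receive at most $p_j$ and $p_k$ units, it follows that $w_j\int_{T_j}y_k\dt\le d(j,k)$. Multiply the display by $w_j$ and sum over $j$.
\end{proof}

\begin{theorem}\label{thm:identical}
For every $\lambda\in(0,1)$, Preferential Time Sharing with P-WSPT and WDEQ has a competitive ratio of at most
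\[
  \min\left\{\frac1{1-\lambda}\left(1+\frac{\errS}{\opt}\right),\frac2\lambda\right\}
  \quad\text{and}\quad
  \min\left\{\frac1{1-\lambda}\left(2+\frac{\errS}{m\cdot\opt}\right),\frac3\lambda\right\}
\]
for \abc{1}{pmtn}{\sum w_jC_j} and \abc{P}{r_j,pmtn}{\sum w_jC_j}, respectively.
\end{theorem}

\begin{proof}
By~\eqref{eq:lower}, we have $B+D\le\opt$ in the first problem, and $B\le\opt$ and $D/m\le\opt$ in the second. Insert these bounds in Lemmas~\ref{lem:list} and~\ref{lem:wdeq} and apply Lemma~\ref{lem:sharing}.
\end{proof}

\subsection{Unrelated machines}\label{sec:unrelated}

\paragraph{Prediction-clairvoyant algorithm}
The clairvoyant algorithm MinIncrease P-WSPT keeps every machine in WSPT order and allocates each arriving job $j$ to a machine that minimizes $Q_{ij}$. Its prediction-clairvoyant version takes the allocation and the orders from $\pred$, that is, it follows $\pred$. We analyze both, beginning with the technical core of~\cite{LM22}.

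\begin{theorem}\label{thm:greedy}
The clairvoyant MinIncrease P-WSPT algorithm has a competitive ratio of at most $3+2\sqrt2$ for \abc{R}{r_j,pmtn}{\sum w_jC_j}.
\end{theorem}

Put $d_i(j,k)=\min\{w_jp_{ik},\,w_kp_{ij}\}$. If machine $i$ is in WSPT order, then in~\eqref{eq:increase} we have $d_i(j,k)=w_jp_{ik}$ for $k\in H$ and $d_i(j,k)=w_kp_{ij}$ for $k\in L$. Hence
\begin{equation}\label{eq:Q}
  Q_{ij}\le w_j(r_j+p_{ij})+\sum_{k<j,\ k\text{ on }i}d_i(j,k).
\end{equation}
The following lemma bounds all the sums of pair costs that we need.

\begin{lemma}\label{lem:pairs}
Any two schedules $S$ and $S'$, with fractions $f$ and $f'$, satisfy
\[
  \sum_{i,j,k}f_{ij}\,f'_{ik}\,d_i(j,k)\le2\sqrt{\cost(S)\cost(S')} .
\]
\end{lemma}

\begin{proof}
Let $C_j$ and $C'_k$ be the completion times in $S$ and $S'$, and let $s>0$. Bound $d_i(j,k)$ by $w_jp_{ik}$ if $C'_k\le sC_j$, and by $w_kp_{ij}$ otherwise. The sum is then at most
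\[
  \sum_{i,j}w_jf_{ij}\sum_{k:\,C'_k\le sC_j}f'_{ik}p_{ik}
  \;+\;\sum_{i,k}w_kf'_{ik}\sum_{j:\,C_j<C'_k/s}f_{ij}p_{ij} .
\]
By~\eqref{eq:machine}, the inner sums are at most $sC_j$ and $C'_k/s$. So the total is at most $s\cost(S)+\cost(S')/s$. Take $s=\sqrt{\cost(S')/\cost(S)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $G$ be the cost of the greedy schedule and $f_{ik}\in\{0,1\}$ its fractions. A minimum is at most an average, so~\eqref{eq:Q}, \eqref{eq:job} and Lemma~\ref{lem:pairs} give
\[
  G=\sum_j\min_iQ_{ij}\le\sum_{i,j}f^*_{ij}Q_{ij}
  \le\opt+\sum_{i,j,k}f^*_{ij}f_{ik}\,d_i(j,k)\le\opt+2\sqrt{\opt\cdot G} .
\]
Thus $(\sqrt G-\sqrt{\opt})^2\le2\cdot\opt$, and $G\le(1+\sqrt2)^2\cdot\opt$.
\end{proof}

The perfect prediction need not be found online, and for it the same lemma gives a better constant.

\begin{lemma}\label{lem:perfect}
For every schedule $S$ there is a sorted prediction of cost at most $2\cost(S)$. If $S$ does not migrate, every sorted prediction with the allocation of $S$ will do. In particular, $\cost(\sigma)\le2\cdot\opt$.
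\end{lemma}

\begin{proof}
Allocate each job $j$ independently to machine $i$ with probability $f_{ij}$, and sort the machines, breaking ties in any way. By~\eqref{eq:Q}, the expected cost is at most
\[
  \sum_jw_j\Bigl(r_j+\sum_if_{ij}p_{ij}\Bigr)+\sum_i\sum_{k<j}f_{ij}f_{ik}\,d_i(j,k).
\]
The first term is at most $\cost(S)$ by~\eqref{eq:job}. So is the second, being at most half the sum in Lemma~\ref{lem:pairs} for $S'=S$. If $S$ does not migrate, the allocation drawn is always that of $S$. Taking $S=S^*$ bounds $\cost(\sigma)$ under both (a) and (b).
\end{proof}

\begin{lemma}\label{lem:follow}
Every run of the rule that follows $\pred$ costs at most $\cost(\pred)\le2\cdot\opt+\errR$.
\end{lemma}

\begin{proof}
We show by induction along the order of each machine that no job leaves later in the run than in the schedule that follows $\pred$ without early departures. Suppose that the latter schedule processes $j$ at time $t$. Then no job with priority over $j$ is present in it, and by induction none is present in the run. So the run also processes $j$ at time $t$, unless $j$ has left. This proves the claim. The inequality follows from~\eqref{eq:errR} and Lemma~\ref{lem:perfect}.
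\end{proof}

\paragraph{Non-clairvoyant algorithm}
For a set $A$ of present jobs, PF chooses the rate vector $y\in\cP$, supported on $A$, that maximizes $\sum_{j\in A}w_j\log y_j$. These rates are positive. For any $z\in\cP$ supported on $A$, the derivative of the objective at $y$ in the direction $z-y$ is at most zero, that is,
\begin{equation}\label{eq:pf}
  \sum_{j\in A}w_j\frac{z_j}{y_j}\le\sum_{j\in A}w_j .
\end{equation}

\begin{lemma}\label{lem:pf}
Every run of PF costs at most $4\cdot\opt$.
\end{lemma}

\begin{proof}
Let the run have rates $y(t)$, departure times $C_j$ and cost $K$. Call $j$ \emph{late} at time $t$ if $C^*_j\le t<C_j$. Late jobs are present, since $r_j\le C^*_j$. The average rate vector of $S^*$ over $[0,t]$ lies in $\cP$ and gives every late job the rate $p_j/t$. Set its other coordinates to zero and use it as $z$ in~\eqref{eq:pf}. Then
\[
  \sum_{j\text{ late at }t}w_j\,\frac{p_j}{t\,y_j(t)}\le\sum_{j\text{ present at }t}w_j .
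\]
Integrating over $t$ gives $\sum_jw_jI_j\le K$, where
\[
  I_j=\int_{C^*_j}^{C_j}\frac{p_j}{t\,y_j(t)}\dt\quad\text{if }C_j>C^*_j,
  \qquad I_j=0\quad\text{otherwise}.
\]
We claim that $I_j\ge2C_j-4C^*_j$. This is clear if $C_j\le C^*_j$. Otherwise, since $j$ receives at most $p_j$ units, the Cauchy--Schwarz inequality gives
\[
  I_j\ \ge\ I_j\cdot\int_{C^*_j}^{C_j}\frac{y_j(t)}{p_j}\dt
  \ \ge\ \biggl(\int_{C^*_j}^{C_j}\frac{\mathrm{d}t}{\sqrt t}\biggr)^{2}
  =4\Bigl(\sqrt{C_j}-\sqrt{C^*_j}\Bigr)^2\ \ge\ 2C_j-4C^*_j .
\]
The last step is the identity $4(a-b)^2=2a^2-4b^2+2(a-2b)^2$. Hence $2K-4\cdot\opt\le K$.
\end{proof}

Lemmas~\ref{lem:sharing}, \ref{lem:follow} and~\ref{lem:pf} together prove the following theorem, which contains~(iii).

\begin{theorem}\label{thm:unrelated}
For every $\lambda\in(0,1)$, Preferential Time Sharing with the prediction-clairvoyant MinIncrease P-WSPT algorithm and PF has a competitive ratio of at most
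\[
  \min\left\{\frac1{1-\lambda}\left(2+\frac{\errR}{\opt}\right),\frac4\lambda\right\}
\]
for \abc{R}{r_j,pmtn}{\sum w_jC_j}.
\end{theorem}

\begin{remark}\label{rem:reading}
One could also let $\sigma$ take the allocation of a cheapest non-migratory schedule $S$ while $\opt$ is allowed to migrate. Applying Lemma~\ref{lem:perfect} twice gives $\cost(\sigma)\le2\cost(S)\le4\cdot\opt$. Theorem~\ref{thm:unrelated} then holds with $4$ in place of $2$, which is still below $5.8284$.
\end{remark}

\section{Conclusion}

The guarantees of Preferential Time Sharing follow from the capacity constraints~\eqref{eq:job} and~\eqref{eq:machine} and the optimality condition~\eqref{eq:pf}. The proof of Lemma~\ref{lem:pf} applies unchanged to any compact, convex, downward closed set of rates in which every job can be served. It does not reach the ratio~$3$ that is known for PF on unrelated machines~\cite{JLZ26}, and we leave open whether a different test vector in~\eqref{eq:pf} gives that ratio just as directly.

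\end{document}
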